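\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\nd}{\nabla^\delta}
\newcommand{\Bo}{\mathrm{Bo}}
\newcommand{\bU}{\mathbf U}
\newcommand{\bg}{\mathbf g}
\newcommand{\bk}{\mathbf k}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Hr}{\mathring H}
\newcommand{\uw}{\underline w}
\newcommand{\half}[1]{\big||D|^{1/2}#1\big|_2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
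\numberwithin{equation}{section}

\title{An elementary proof of the stability criterion\\ for two-fluid interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lannes found a nonlinear form of Kelvin's criterion under which the interface between two perfect fluids persists for a time that does not shrink with the surface tension or with the depth. We give a short proof of his existence theorem, with the same energy and the same regularity. It rests on one multiplier identity and uses no pseudodifferential calculus. The statement is amended in two places. First, we show by a counterexample that it is false as printed when the depth is at most of the order of the capillary length and long waves are unstable; we give the condition that restores it there. Second, we make explicit that the uniform bounds last as long as the criterion does, and we bound this time from below.
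\end{abstract}

\section{Introduction}

\subsection{General setting and overview of the results}

Consider two layers of perfect, incompressible and irrotational fluid, held between horizontal walls and separated by a free interface, with the heavier one below. If the upper fluid is absent, the Cauchy problem is well posed under the Rayleigh--Taylor condition \cite{Wu}, on a time interval that survives the shallow water limit \cite{AL,Ig}. If it is present, the tangential velocity jumps across the interface and the problem is ill posed in Sobolev spaces \cite{Eb,KL}. Surface tension cures this \cite{Am,AM,CCS,SZ}; see \cite{SZ26} for a recent abstract framework. The lifespan so obtained degenerates with the surface tension $\sigma$, unless the upper density is also sent to zero \cite{Pu}.

Lannes \cite{L} identified a condition that prevents this degeneracy. In physical variables, with $P^\pm$ the pressures and $\omega$ the jump of horizontal velocity, it reads
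$$
-\dz P^++\dz P^->\frac{(\rho^+\rho^-)^2}{4\sigma(\rho^++\rho^-)^2}\,\mathfrak c(\zeta)\,|\omega|_\infty^4 .
$$
His main theorem \cite[\S5.3]{L} asserts that the lifespan depends only on the size of the data and on the margin in this inequality. We know of no proof other than his. It requires estimates on all shape derivatives of the Dirichlet--Neumann operators, a symbolic calculus for these operators that remains accurate in shallow water, and its extension to several of their quotients.

Three observations allow us to do without all of this.
\begin{enumerate}
\item We never solve for the coupling between the layers. We multiply the differentiated Bernoulli equation by the derivative of the elevation along the mean velocity $\rho^+V^++\rho^-V^-$. Each layer then yields an exact time derivative, up to commutators of vector fields.
\item The constant in the criterion comes from a trace inequality, which is proved by one integration by parts.
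\item We differentiate the potentials in the fluid domain, along tangent vector fields with frozen coefficients. All residuals are then explicit products, and one counting rule bounds them.
\end{enumerate}
Several ingredients are borrowed. The energy and the criterion are those of \cite{L}. Counting time derivatives in the energy is an idea of Rousset and Tzvetkov \cite{RT}, already used in \cite{L}. Transport by a mean velocity appears for vortex sheets in \cite{SZ,SWZ}. Our unknowns combine Alinhac's good unknown \cite{Al} with the tangential projection of Eulerian derivatives of Christodoulou and Lindblad \cite{CL}.

\medbreak
The theorem cannot be proved exactly as printed, and our version (Theorem \ref{main}) differs from it in two respects. All references are to the arXiv version of \cite{L}.
\begin{enumerate}
\item[$\sharp1$] \emph{Long waves.} The criterion ignores the long-wave instability of layers of finite depth, which is known from linear theory \cite{LM}. This matters only if the shallowness parameter $\mu$ tends to $0$ and the Bond number $\Bo$ tends to infinity while $\mu\Bo$ stays bounded. In that regime the printed statement is false (Proposition \ref{counter}). We recover a uniform lifespan there under an explicit extra condition, and a lifespan of order $\max(\sqrt\mu,\Bo^{-1/2})$ without it.
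\item[$\sharp2$] \emph{Persistence of the criterion.} Our uniform bounds hold until the margin has dropped by half. The time this takes is uniform if the parameter $\Upsilon$ of \cite{L} is bounded, which is the range regarded there as stable in practice. For large $\Upsilon$ we only prove that it is at least of order $\Upsilon^{-1/2}$, and we do not know whether the lifespan is then uniform, as the printed statement claims. The argument of \cite{L} has the same limitation: its differential inequality involves the inverse of the margin at time $t$, for which no lower bound is given.
\end{enumerate}
The separate large time result of \cite[\S5.4]{L} is not treated here.

\subsection{The equations}

We use the dimensionless variables of \cite{L}. The horizontal variable is $X\in\R^d$, $d=1,2$. The parameters are the amplitude $\eps\in[0,1]$, the shallowness $\mu=\delta^2\in(0,1]$, the Bond number $\Bo\in(0,\infty)$, the relative depths $H^\pm$, and the relative densities $\rho^+>\rho^-\ge0$, with $\rho^++\rho^-=1$.

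We measure height in each layer from its own wall. The layers are then
$$
\Omega^\pm=\{0<z<h^\pm\},\qquad h^\pm=H^\pm\pm\eps\zeta(t,X),
$$
and we write $f_\Gamma$ for the trace of $f$ on the interface $\Gamma=\{z=h^\pm\}$. With $\nd=(\nabla,\delta^{-1}\dz)$, the potentials satisfy
\begin{equation}\label{lap}
\nd\cdot\nd\Phi^\pm=0\ \text{ in }\Omega^\pm,\qquad \dz\Phi^\pm=0\ \text{ at }z=0 .
\end{equation}
Set $\bU^\pm=(v^\pm,w^\pm)=\nd\Phi^\pm$ and $q^\pm=\int_0^zv^\pm$, so that $\bU^\pm=(\dz q^\pm,-\delta\nabla\cdot q^\pm)$. Set also
$$
V^\pm=v^\pm_\Gamma,\quad \omega=V^+-V^-,\quad \cD^\pm=\dt+\eps V^\pm\cdot\nabla,\quad \psi^\pm=\Phi^\pm_\Gamma,\quad\psi=\rho^+\psi^+-\rho^-\psi^- .
$$
The kinematic conditions are
\begin{equation}\label{kin}
\pm\dt\zeta+\nabla\cdot q^\pm_\Gamma=0,\qquad\text{or equivalently}\qquad \pm\delta\,\cD^\pm\zeta=w^\pm_\Gamma ,
\end{equation}
and Bernoulli's equation is
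\begin{equation}\label{ber}
\cB(\zeta):=\sum_\pm\pm\rho^\pm B^\pm_\Gamma+\zeta+\cT(\zeta)=0,
\end{equation}
where
$$
B^\pm=\dt\Phi^\pm+\frac\eps2|\bU^\pm|^2,\qquad \cT(\zeta)=-\frac1\Bo\nabla\cdot\frac{\nabla\zeta}{\sqrt{1+\eps^2\mu|\nabla\zeta|^2}} .
$$
In each layer, the chain rule gives
\begin{equation}\label{alg}
\begin{gathered}
w_\Gamma=\delta\,\frac{\pm\dt\zeta+\nabla h\cdot\nabla\psi^\pm}{1+\mu|\nabla h|^2},\qquad V=\nabla\psi^\pm-\delta w_\Gamma\nabla h,\\
B_\Gamma=\dt\psi^\pm-\delta w_\Gamma\dt h+\tfrac\eps2|\bU_\Gamma|^2 .
\end{gathered}
\end{equation}
Thus \eqref{lap}--\eqref{ber} is the system of \cite{L} for $U=(\zeta,\psi)$.

We call \emph{path} any $\zeta$ such that $\inf h^\pm>0$ and $\dt\zeta$ is a divergence. Along a path, \eqref{lap} and \eqref{kin} determine $\Phi^\pm$ up to functions of time. The problem is therefore to find a path with $\cB(\zeta)=0$ modulo constants.

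\subsection{Organization of the paper}

Section \ref{s2} contains the trace inequality and some standard elliptic facts. In Section \ref{s3} we differentiate the equations along an arbitrary path and derive the multiplier identity. The theorem is stated and proved in Section \ref{s4}. The counterexample is in Section \ref{s5}. Two routine lemmas are proved in the appendices.

\subsection{Basic notations}

The norm and scalar product of $L^2(\R^d)$ are $|\cdot|_2$ and $(\cdot,\cdot)$, and $\|\cdot\|$ is the $L^2$ norm on a layer. We write $\Lambda=(1-\Delta)^{1/2}$ and $|u|_{H^1_\sigma}^2=|u|_2^2+\Bo^{-1}|\nabla u|_2^2$. Multi-indices $\alpha,\beta\in\mathbb N^{1+d}$ include time, with $\partial_0=\dt$, and $\partial$ stands for any $\partial_j$, $0\le j\le d$. We set
$$
\dot H^s=\{\psi:\nabla\psi\in H^{s-1}\}/\R,\qquad \Hr^s=\nabla\cdot H^{s+1}=(\dot H^{-s})' .
$$
A path is \emph{smooth} if $(\zeta,\dt\zeta)$ is $C^\infty$ in time with values in $H^s\times\Hr^s$ for all $s$. The superscript $\pm$ is dropped when only one layer is involved.

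\section{Preliminary results}\label{s2}

\subsection{Functional spaces}

We use the norms
$$
|f|_\sharp=|(1+\delta|D|)^{1/2}f|_2,\qquad |f|_\flat=|(1+\delta|D|)^{-1/2}f|_2,\qquad |f|_*=|f|_2+|\nabla f|_\flat .
$$
Uniformly in $\delta$, one has
\begin{equation}\label{norms}
|f|_\sharp\lesssim|f|_2+\delta|\nabla f|_\flat,\qquad \delta|\nabla f|_\flat\le|f|_\sharp\lesssim|f|_{H^{1/2}}\lesssim|f|_*\lesssim|f|_{H^1}.
\end{equation}
Since $\big||\xi|^{1/2}-|\xi'|^{1/2}\big|\lesssim\langle\xi-\xi'\rangle^{3/4}\langle\xi'\rangle^{-1/4}$ and $d\le2$, Young's inequality gives
\begin{equation}\label{comm}
\half{(fu)}\le|f|_\infty\half{u}+C|f|_{H^2}|u|_{H^{-1/4}} .
\end{equation}
Hence \emph{multiplication by an $H^2$ function is uniformly bounded for $|\cdot|_\sharp$, $|\cdot|_\flat$ and $|\cdot|_*$}. The second case follows from the first by duality. The third follows from the second and the embedding $H^{1/2}\subset L^4$.

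\subsection{A trace inequality}

\begin{lemma}\label{trace}
Let $h_0=\inf h>0$, $\nd\Psi\in L^2(\Omega)$ and $\phi=\Psi_\Gamma$. There is $C=C(H,1/h_0,|\zeta|_{H^4})$ such that, for all $\lambda\ge1$ and all vector fields $F$,
\begin{align}
(F,\nabla\phi)^2&\le(1+C/\lambda)\big(\lambda|F|_2^2+\delta\half{F}^2\big)\|\nd\Psi\|^2,\label{tr1}\\
(F,\nabla\phi)^2&\le(1+C\delta)\big(h_0^{-1}|F|_2^2+\delta\half{F}^2\big)\|\nd\Psi\|^2.\label{tr2}
\end{align}
In particular $|\nabla\phi|_\flat\le C\|\nd\Psi\|$ and $|\phi|_*\le C(\|\Psi\|+\|\nd\Psi\|)$. Conversely, every $\phi$ has an extension $\phi^\dagger$ with $\|\nd\phi^\dagger\|\le C|\nabla\phi|_\flat$.
\end{lemma}

\begin{proof}
Let $f(X,s)=\Psi(X,h(X)-s)$, and let $(a,a')$ be $\nd\Psi$ in these variables. Then $\nabla f=a+\delta a'\nabla h$ and $\partial_sf=-\delta a'$. Put $L=(\lambda^2-\mu\Delta)^{-1/2}$ and $R=\delta L\nabla$. Differentiating $(1-s/h_0)(L\nabla f,\nabla f)$ in $s$ gives
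$$
(L\nabla\phi,\nabla\phi)=\int_0^{h_0}\Big[\frac{(L\nabla f,\nabla f)}{h_0}+2\Big(1-\frac s{h_0}\Big)(a+\delta a'\nabla h,Ra')\Big]ds .
$$
The operators $L$ and $R$ have norms at most $1/\lambda$ and $1$, and $2(a,Ra')\le|a|_2^2+|a'|_2^2$. The components of $R$ are skew, so
$$
2(a'\partial_jh,R_ja')=(a',[\partial_jh,R_j]a').
$$
The symbol of $R_j$ is Lipschitz with constant $\delta/\lambda$, so this commutator has norm at most $C\lambda^{-1}|\widehat{\nabla^2h}|_{L^1}$. Therefore $(L\nabla\phi,\nabla\phi)\le(1+C/\lambda)\|\nd\Psi\|^2$. Since $L^{-1}\le\lambda+\delta|D|$, this proves \eqref{tr1}.

Next, $\int_0^{h_0}(|\nabla f|_2^2+\mu^{-1}|\partial_sf|_2^2)\,ds\le(1+C\delta)\|\nd\Psi\|^2$. The left side is at least $(\delta^{-1}|D|\tanh(\delta h_0|D|)\phi,\phi)$. Since $\tanh y\ge y/(1+y)$, we get \eqref{tr2}.

The extension is $f=e^{-\delta s|D|}\phi$.
\end{proof}

\subsection{The elliptic problems}

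The \emph{jet of order $n\ge4$} of a path at a given time is the family
$$
(\dt^k\zeta,\dt^k\psi)\in H^{n+1-k}\times\dot H^{n+1/2-k},\qquad 0\le k\le n .
$$
Bounded sets of elevations, or of jets, are understood to have depths bounded from below. The next lemma is standard and is proved in Appendix \ref{appA}. It plays no role in the uniform estimates of Section \ref{s3}, and its third point is used only in Section \ref{s5}.

\begin{lemma}\label{ell}
Fix the parameters, and set $\varphi^\pm(X,y)=\Phi^\pm(X,yh^\pm)$, $0<y<1$.
\begin{enumerate}
\item Let $s\ge3$ and $0\le j\le s$ be integers and $\zeta\in H^{s+1}$. Either of $\dt\zeta\in\Hr^{j-1/2}$ and $\psi\in\dot H^{j+1/2}$ determines, through \eqref{lap} and \eqref{kin}, a unique pair $\nd\varphi^\pm\in L^2_yH^j$, which depends smoothly on $\zeta$. Thus $\psi=\cN[\zeta]\dt\zeta$, where $\cN[\zeta]:\Hr^{j-1/2}\to\dot H^{j+1/2}$ is an isomorphism, coercive for $j=0$.
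\item The jet of order $n$ is equivalently described by $\dt^k\zeta\in H^{n+1-k}$ and $\dt^{k+1}\zeta\in\Hr^{n-k-1/2}$, $k\le n$. It determines $\dt^k\nd\varphi^\pm\in L^2_yH^{n-k}$. These maps are continuous, and bounded on bounded sets.
\item The bounds on $\nd\varphi^\pm$ and its time derivatives are uniform in $\delta$ if $\psi$ and its time derivatives are given with half a derivative more.
\end{enumerate}
\end{lemma}

\section{Quasilinearization of the equations}\label{s3}

In this section $N\ge5$ and $\zeta$ is a smooth path, \emph{not assumed to satisfy \eqref{ber}}. The energy of \cite{L} is
$$
\cE^N(U)=|\nabla\psi|_{H^{7/2}}^2+\sum_{|\alpha|\le N}\Big(|\partial^\alpha\zeta|_{H^1_\sigma}^2+|\nabla\psi_{(\alpha)}|_\flat^2\Big),
$$
where $\psi_{(\alpha)}=\partial^\alpha\psi-\eps\uw\,\partial^\alpha\zeta$ and $\uw=\delta(\rho^+w^+_\Gamma+\rho^-w^-_\Gamma)$. We also set
$$
\Upsilon=\tfrac14(\rho^+\rho^-)^2\eps^4\mu\Bo,\qquad \Theta=\Upsilon^{1/4}\max_{|\beta|\le1}|\partial^\beta\omega|_\infty,\qquad \fa=1+\eps\delta\sum_\pm\rho^\pm\cD^\pm w^\pm_\Gamma .
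$$
Constants $C$ depend only on $N$ and on a common bound $K$ for $\cE^N$, $\Theta$, $H^\pm$, $1/\inf h^\pm$ and $1/\Bo$. We write $\|\bU\|_n$ for the sum of the $L^2(\Omega)$ norms of the derivatives of $\bU$ of order at most $n$ with respect to $(\dt,\nd)$, with $\|\bU\|_{-1}=0$.

\subsection{Definition and basic properties of the new unknowns}

Fix $\alpha$ with $n=|\alpha|\le N$, and let $u=\partial^\alpha\zeta$. The vector fields
$$
Z_j=\partial_j+p_j\dz,\qquad p_j=z\,\partial_jh/h\qquad(0\le j\le d)
$$
are tangent to the wall and to $\Gamma$. Let $Z^{(\alpha)}=\sum_{|\gamma|=n}c_\gamma\partial^\gamma_{t,X,z}$ be the product $\prod_j Z_j^{\alpha_j}$, \emph{expanded as if the $p_j$ were constants}. The coefficient $c_\gamma$ is constant if $\partial^\gamma$ does not contain $\dz$, and it vanishes on the wall otherwise. Define
$$
\Psi=Z^{(\alpha)}\Phi,\qquad\phi=\Psi_\Gamma,\qquad\tilde q=Z^{(\alpha)}q,\qquad\bg=(\dz\tilde q,-\delta\nabla\cdot\tilde q)-\nd\Psi .
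$$

\begin{lemma}\label{bulk}
One has
$$
\|\bg\|+\|\nd\Psi-Z^{(\alpha)}\bU\|\le C\|\bU\|_{n-1},\qquad\|Z_j\bg\|\le C\|\bU\|_n,
$$
and
\begin{equation}\label{recover}
\|\bU\|_n\le C\Big(\max_{|\alpha|=n}\|\nd\Psi\|+\|\bU\|_{n-1}\Big).
\end{equation}
For $n=1$, the spatial $\alpha$ suffice to bound $\|\nd\bU\|$.
\end{lemma}

\begin{proof}
Apply $Z^{(\alpha)}$ to $\bU=\nd\Phi=(\dz q,-\delta\nabla\cdot q)$. The commutators involve only those $\partial^\gamma$ that contain $\dz$. Since $\dz\Phi=\delta w$ and $\dz q=v$, they are combinations of derivatives of $\bU$ of order $n-1$, with coefficients $\delta\nabla c_\gamma$ and $\dz c_\gamma$. These coefficients and their $Z_j$ derivatives are bounded, because $\partial^\beta\zeta\in H^2\subset L^\infty$ for $|\beta|\le3$. This gives the first two estimates.

Now freeze the $p_j$ at a point, and write $p$ and $Z$ for the spatial components. The relations $\dz v=\delta\nabla w$ and $\dz w=-\delta\nabla\cdot v$ yield
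$$
(1+\mu|p|^2)\,\delta^{-1}\dz w=\delta p\cdot Zw-Z\cdot v,\qquad\delta^{-1}\dz v=Zw-p\,\dz w .
$$
So $\nd\bU$ is a bounded linear combination of $Z_1\bU,\dots,Z_d\bU$, and $\dt\bU=Z_0\bU-p_0\dz\bU$. Constant coefficient derivatives of $\bU$ satisfy the same relations. By iteration, the derivatives of order $n$ are bounded pointwise by the $Z^{(\alpha)}\bU$, and \eqref{recover} follows.
\end{proof}

On the interface we count derivatives as follows. A \emph{factor of order $j$} is either a $\zeta$-factor $\partial^\beta\zeta$ with $|\beta|=j+1$, or a velocity factor, that is, the trace of a derivative of order $j$ of $\bU$. A \emph{monomial} is a product of factors times a bounded constant, and its order is the sum of their orders. Applying $\partial$ raises the order by one.

A $\zeta$-factor of order $j$ is bounded in $H^{N-1-j}$. By Lemma \ref{trace} and the chain rule, a velocity factor $f$ of order $j$ satisfies
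\begin{equation}\label{factor}
|f|_*\le C\|\bU\|_{j+1},\qquad|f|_{H^1}\le C\|\bU\|_{j+2},\qquad|f|_{H^2}\le C\|\bU\|_{j+3}.
\end{equation}

\subsection{Linearization of the kinematic conditions}

For $n\ge2$, the chain rule gives
\begin{equation}\label{chain}
\partial^\alpha(f_\Gamma)=(Z^{(\alpha)}f)_\Gamma\pm\eps u\,(\dz f)_\Gamma+\sum_{|\gamma|\le n-2}(\partial^\gamma\dz f)_\Gamma\,\mathsf m_\gamma ,
\end{equation}
where $\mathsf m_\gamma$ is a sum of monomials of order $n-1-|\gamma|$ made of $\zeta$-factors of order at most $n-2$. Indeed, the terms in which $h$ is differentiated only once in each factor add up to $(Z^{(\alpha)}f)_\Gamma$. For $n\le1$, only this first term is present. Taking $f=q$ and $f=\Phi$, we get for $n\ge2$
\begin{equation}\label{rr}
\partial^\alpha q_\Gamma=\tilde q_\Gamma\pm\eps Vu+r,\qquad\partial^\alpha\psi^\pm=\phi\pm\eps\delta w_\Gamma u+\delta r'.
\end{equation}
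Here $r$ and $r'$ are sums of monomials of order $n-1$, with exactly one velocity factor and with all factors of order at most $n-2$. We claim that
\begin{equation}\label{rlow}
|r|_*+|r'|_*\le C\|\bU\|_{n-1},\qquad\text{and}\qquad|Vu|_*\le C\|\bU\|_{n-1}\ \text{ if }2\le n<N .
\end{equation}
If all the $\zeta$-factors are in $H^2$, this follows from the first bound in \eqref{factor}. Otherwise one of them has order $N-2$ and lies in $H^1$. The velocity factor then has order at most $n+1-N\le n-4$, and the last bound in \eqref{factor} applies.

Since $\tilde q$ vanishes on the wall, any test function $\chi$ satisfies
$$
\int_\Omega(\dz\tilde q\cdot\nabla\chi-\nabla\cdot\tilde q\;\dz\chi)=(\tilde q_\Gamma,\nabla\chi_\Gamma).
$$
Applying $\partial^\alpha$ to \eqref{kin} therefore gives
\begin{equation}\label{K}
\pm\big(\dt u+\eps\nabla\cdot(Vu),\chi_\Gamma\big)=\int_\Omega(\nd\Psi+\bg)\cdot\nd\chi+(r,\nabla\chi_\Gamma),
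\end{equation}
where the terms in $V$ and $r$ are absent if $n\le1$. We set
$$
Q^2=\rho^+\|\nd\Psi^+\|^2+\rho^-\|\nd\Psi^-\|^2 .
$$

\begin{proposition}\label{vel}
One has $\|\bU^\pm\|_{N-1}+\sqrt{\rho^\pm}\,\|\bU^\pm\|_N\le C$. Moreover, for every function $f$,
\begin{equation}\label{shear}
\eps\sqrt{\rho^+\rho^-}\,|(\partial^\beta\omega)f|_\sharp\le C|f|_{H^1_\sigma}\qquad(|\beta|\le1).
\end{equation}
\end{proposition}

\begin{proof}
We argue by induction on $n$, assuming $\|\bU^\pm\|_{n-1}\le C$. Let $\tilde\psi=\rho^+\phi^+-\rho^-\phi^-$. For $n\ge2$, \eqref{rr} gives
\begin{equation}\label{good}
\psi_{(\alpha)}=\tilde\psi+\delta\big(\rho^+{r'}^+-\rho^-{r'}^-\big),
\end{equation}
so that $|\nabla\tilde\psi|_\flat\le C$ by \eqref{rlow}. For $n\le1$ one has $\tilde\psi=\partial^\alpha\psi$, and the same bound is clear for spatial $\alpha$. We treat these $\alpha$ first. They give $|\uw|_*\le C$, and hence the bound for $\tilde\psi=\dt\psi$.

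Adding the two identities \eqref{K}, we get, whenever $\chi^+_\Gamma=\chi^-_\Gamma$,
$$
\sum_\pm\int_{\Omega^\pm}(\nd\Psi^\pm+\bg^\pm)\cdot\nd\chi^\pm=-(F,\nabla\chi^-_\Gamma),\qquad F=\eps\omega u+r^++r^- ,
$$
with $F=0$ if $n\le1$. Take first $(\chi^+,\chi^-)=(\rho^+\Psi^+-\tilde\psi^\dagger,\rho^-\Psi^-)$, and then $(\chi^+,\chi^-)=((\phi^-)^\dagger,\Psi^-)$. Since $\rho^+\ge1/2$, Lemmas \ref{trace} and \ref{bulk} yield
$$
Q\le C\big(1+\sqrt{\rho^-}\,|F|_\sharp\big),\qquad\|\nd\Psi^-\|\le C(1+Q+|F|_\sharp).
$$
For $n<N$ we have $|F|_\sharp\le C$ by \eqref{rlow}, and \eqref{recover} gives $\|\bU^\pm\|_n\le C$.

In particular $|\partial^\beta\omega|_{H^2}\le C$ for $|\beta|\le1$, because $N-1\ge4$. Now \eqref{shear} follows from \eqref{comm} and from
$$
\eps^2\rho^+\rho^-\delta\half{f}^2\le\eps^2\rho^+\rho^-\delta\,|f|_2|\nabla f|_2\le\Upsilon^{1/2}|f|_{H^1_\sigma}^2 .
$$
For $n=N$ it gives $\sqrt{\rho^-}|F|_\sharp\le C$. Hence $Q\le C$, and \eqref{recover} concludes.
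\end{proof}

Call a monomial \emph{good} if its order is at most $N$, its velocity factors have order at most $N-1$, and its $\zeta$-factors have order at most $N-2$. All its factors but one have order at most $\lfloor N/2\rfloor\le N-3$, and so lie in $H^2$. The remaining one is controlled in $|\cdot|_*$. This is our counting rule:
\begin{equation}\label{count}
|\mathsf m|_*\le C(1+\|\bU\|_N)^k
\end{equation}
for a good monomial $\mathsf m$ with $k$ velocity factors of order at least $2$.

The mean velocity and the derivative along it are
$$
b=\eps(\rho^+V^++\rho^-V^-),\qquad\cD_b=\dt+b\cdot\nabla=\rho^+\cD^++\rho^-\cD^- .
$$
In the layers we extend $\cD_b$ as $Z_0+\sum_jb_jZ_j$. By \eqref{factor} and Proposition \ref{vel}, the functions $\fa-1$, $\partial\fa$ and $\partial^\beta b$, $|\beta|\le2$, are bounded in $H^2$.

\begin{lemma}\label{res}
For $n=N$, one has
$$
\sqrt\rho\,\big(|(r,r')|_2+|\partial(r,r')|_2+|\cD_br|_\sharp\big)\le C .
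$$
\end{lemma}

\begin{proof}
The monomials in $r$, $r'$ and their first derivatives are linear in $\bU$. They have one factor in $L^2$ and the others in $H^2$, which gives the first two bounds.

The monomials in $\dt r$ and $\nabla r$ are good, except those in which the derivative falls on $\partial^\beta\zeta$ with $|\beta|=N-1$. In $\cD_br$, these exceptions combine into $\cD_b\partial^\beta\zeta$ times factors of order at most $1$. It remains to bound $|\cD_b\partial^\beta\zeta|_\sharp$. By \eqref{kin},
$$
\pm\delta\,\cD^\pm\partial^\beta\zeta=\partial^\beta w^\pm_\Gamma\mp\eps\delta\,[\partial^\beta,V^\pm]\cdot\nabla\zeta ,
$$
which is a sum of good monomials, linear in $\bU^\pm$. Multiplying by $\pm\rho^\pm$ and adding gives $\delta|\cD_b\partial^\beta\zeta|_*\le C$. Since also $|\cD_b\partial^\beta\zeta|_2\le C$, we conclude by \eqref{norms}.
\end{proof}

\subsection{Linearization of Bernoulli's equation}

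Let $\cK$ be the Hessian of $\xi\mapsto\sqrt{1+|\xi|^2}$ at $\xi=\eps\delta\nabla\zeta$. It satisfies
$$
\varsigma^{-1}\le\cK\le1,\qquad\varsigma=(1+\eps^2\mu|\nabla\zeta|_\infty^2)^{3/2}.
$$

\begin{proposition}\label{lin}
For $|\alpha|=N$,
\begin{equation}\label{B}
\partial^\alpha\cB(\zeta)=\sum_\pm\pm\rho^\pm\cD^\pm\phi^\pm+\fa u-\frac1\Bo\nabla\cdot(\cK\nabla u+\bk)+S,
\end{equation}
with $|S|_*+\Bo^{-1/2}(|\bk|_2+|\partial\bk|_2)\le C$.
\end{proposition}

\begin{proof}
By \eqref{kin}, the operator $\dt+\eps\bU\cdot\nd$ is tangent to $\Gamma$, where it equals $\cD$. Apply \eqref{chain} to $f=B$. We have $\dz B=\delta(\dt+\eps\bU\cdot\nd)w$. The second term of \eqref{chain} is thus $\pm\eps\delta u\,\cD w_\Gamma$, which produces $(\fa-1)u$, and the last sum consists of good monomials.

For the first term, Leibniz's rule shows that $\partial^\gamma B-(\dt+\eps\bU\cdot\nd)\partial^\gamma\Phi$ is a sum of products of two derivatives of $\bU$, of orders between $1$ and $N-1$. Hence, up to good monomials,
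$$
(Z^{(\alpha)}B)_\Gamma=\cD\phi-\sum_\gamma\cD(c_\gamma)_\Gamma\,(\partial^\gamma\Phi)_\Gamma .
$$
The last sum is good too: if $c_\gamma$ is not constant, then $\partial^\gamma\Phi$ is $\delta$ times a derivative of $w$ of order $N-1$. All these monomials have at most two velocity factors of order at least $2$, and they carry the weight $\rho^\pm$. So \eqref{count} and Proposition \ref{vel} give $|S|_*\le C$.

Finally, $\bk$ and $\partial\bk$ are sums of bounded functions times products of factors $\nabla\partial^\beta\zeta$ with $|\beta|\le N$, of total order at most $N+1$. The highest factor, multiplied by $\Bo^{-1/2}$, is bounded in $L^2$. The others are bounded in $L^\infty$, except when $N=5$ and there are two factors of order $3$. In that case both lie in $H^1\subset L^4$.
\end{proof}

\subsection{The multiplier identity}

The multiplier is $m=\dt u+\nabla\cdot(bu)$. In the next lemma, $b$ may be any vector field bounded in $H^3$, and $(u,\Psi,\bg,r)$ any smooth solution of \eqref{K}.

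\begin{lemma}\label{mult}
Let $W=\eps V-b$ and $W'=\cD W-\eps W\cdot\nabla V$. Then
$$
\pm(\cD\phi,m)=\frac d{dt}\Big[\frac12\|\nd\Psi\|^2+\int_\Omega\bg\cdot\nd\Psi+(r\pm Wu,\nabla\phi)\Big]+\mathcal R,
$$
with
$$
|\mathcal R|\le C\|\nd\Psi\|\big(\|\nd\Psi\|+\|\bg\|+\|\cD_b\bg\|+|r|_\sharp+|\cD_br|_\sharp+|W'u|_\sharp\big).
$$
\end{lemma}

\begin{proof}
Write $\cD^\star u=\dt u+\eps\nabla\cdot(Vu)=m+\nabla\cdot(Wu)$. We have $[\cD,W\cdot\nabla]=W'\cdot\nabla$ and $\cD-W\cdot\nabla=\cD_b$. Integrating by parts twice gives
\begin{align*}
(\cD\phi,m)&=(\cD\phi,\cD^\star u)+(W\cdot\nabla\cD\phi,u)\\
&=(\cD_b\phi,\cD^\star u)+\frac d{dt}(Wu,\nabla\phi)-(W'u,\nabla\phi).
\end{align*}
Now take $\chi=\cD_b\Psi$ in \eqref{K}:
$$
\pm(\cD_b\phi,\cD^\star u)=\int_\Omega(\nd\Psi+\bg)\cdot\nd\cD_b\Psi+(r,\nabla\cD_b\phi).
$$
The vector field $\cD_b=\dt+b\cdot\nabla+z(\cD_bh/h)\dz$ is tangent to the boundary and has bounded divergence. It satisfies $|[\nd,\cD_b]\Psi|\le C|\nd\Psi|$ pointwise, and on $\Gamma$ one has $|[\nabla,\cD_b]\phi|_\flat\le C|\nabla\phi|_\flat$. We commute $\cD_b$ with the gradients, integrate it by parts, and use $|\nabla\phi|_\flat\le C\|\nd\Psi\|$.
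\end{proof}

For the mean velocity one has $\pm W^\pm=\eps\rho^\mp\omega$. This leads to the functional $\cF_\alpha=\cF^0_\alpha+\cF^1_\alpha$, where
\begin{align*}
\cF^0_\alpha&=\tfrac12Q^2+\eps\rho^+\rho^-(\omega u,\nabla\phi^++\nabla\phi^-)+\tfrac12(\fa u,u)+\tfrac1{2\Bo}(\cK\nabla u,\nabla u),\\
\cF^1_\alpha&=\sum_\pm\rho^\pm\Big[\int_{\Omega^\pm}\bg^\pm\cdot\nd\Psi^\pm+(r^\pm,\nabla\phi^\pm)\Big]+\tfrac1\Bo(\bk,\nabla u).
\end{align*}

\begin{proposition}\label{ident}
For $|\alpha|=N$, one has
$$
|\cF_\alpha|+|\dt u|_{H^{-1}}+\Big|\frac d{dt}\cF_\alpha-(\partial^\alpha\cB(\zeta),m)\Big|\le C .
$$
\end{proposition}

\begin{proof}
The bound on $\cF_\alpha$ follows from the preceding estimates. The bound on $\dt u$ follows from \eqref{K} in the lower layer, with $\chi=f^\dagger$ and $f\in H^1$.

Multiply \eqref{B} by $m$, and apply Lemma \ref{mult} to the first term. Each term of $W'$ is $\eps\rho^\mp\partial^\beta\omega$, $|\beta|\le1$, times a constant or an $H^2$ function. So $\sqrt\rho\,|W'u|_\sharp\le C$ by \eqref{shear}. With Lemmas \ref{bulk} and \ref{res} and Proposition \ref{vel}, this gives $\rho|\mathcal R|\le C$.

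Next, $m=\cD_bu+u\nabla\cdot b$ and $\nabla m=\cD_b\nabla u+O(|u|+|\nabla u|)$. Integrating $\cD_b$ by parts turns the terms in $\fa$, $\cK$ and $\bk$ into the stated time derivatives, up to $O(C)$.

Lastly, \eqref{K} in the lower layer, with $\chi=S^\dagger$, gives
$$
(S,m)=\int_{\Omega^+}(\nd\Psi^++\bg^+)\cdot\nd S^\dagger+(r^++\eps\rho^-\omega u,\nabla S),
$$
which is $O(C)$ by \eqref{shear}.
\end{proof}

\section{Main results}\label{s4}

\subsection{The stability criterion}

The criterion is $\fd(U)>0$, where
\begin{equation}\label{SC}
\fd(U)=\inf\fa-\varsigma\,\Theta^4=\inf\fa-\Upsilon\varsigma\max_{|\beta|\le1}|\partial^\beta\omega|_\infty^4 .
\end{equation}
To describe long waves we also introduce
$$
A=\eps^2\rho^+\rho^-|\omega|_\infty^2,\qquad\fh=\frac{\rho^-}{\inf h^+}+\frac{\rho^+}{\inf h^-}.
$$
Since $\fa\to1$ at infinity, we have $\inf\fa\le1$. The criterion therefore implies
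\begin{equation}\label{Asmall}
\Theta\le1,\qquad\tfrac14\mu\Bo\,A^2=\Upsilon|\omega|_\infty^4\le1 .
\end{equation}

\begin{remark}\label{remc}
The criterion of \cite{L} has $\mathfrak c(\zeta)=\fe(\zeta)^2\varsigma$ in place of $\varsigma$. By duality and Dirichlet's principle, the constant $\fe(\zeta)$ defined there is
$$
\fe(\zeta)=\sup\frac{|\nabla\phi|_\flat^2}{\rho^-\|\nd\Psi^+\|^2+\rho^+\|\nd\Psi^-\|^2},
$$
the supremum being taken over all $\Psi^\pm$ with a common trace $\phi$. Take $\Psi^\pm=\phi^\dagger$ and translate $\phi$ to infinity, where $\nabla\zeta\to0$. The denominator is then asymptotically at most $\delta^{-1}\half{\phi}^2$. Letting the frequency of $\phi$ tend to infinity gives $\fe(\zeta)\ge1$. \emph{So the criterion of \cite{L} implies ours, with at least the same margin.}
\end{remark}

\subsection{Initial conditions}

As in \cite[\S5.2]{L}, the time derivatives at $t=0$ are computed recursively from the equations. By \eqref{alg} and Lemma \ref{ell}, $\uw$ is bounded in $H^2$ in terms of $|\zeta|_{H^4}$ and $|\nabla\psi|_{H^{7/2}}$. For fixed parameters, a bound on $\cE^N$ is therefore equivalent to a bound on the jet of order $N$. Thus $\cE^N(U^0)<\infty$ means that $U^0$ extends to a jet of order $N$ for which \eqref{kin}, \eqref{ber} and their first $N-1$ time derivatives hold. The quantities $\cE^N$ and $\fd$ are continuous functions of this jet.

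\subsection{Local existence of stable solutions}

\begin{theorem}\label{main}
Let $d\in\{1,2\}$, $N\ge5$, and let $U^0=(\zeta^0,\psi^0)$ satisfy
$$
\cE^N(U^0),\ \ H^\pm,\ \ \frac1{\inf h^\pm},\ \ \frac1\Bo\ \le\ M,\qquad\fd(U^0)\ge\fd_0>0 .
$$
Set $\kappa=1$ if $\fd(U^0)\ge\fd_0+A\fh$ at $t=0$, and $\kappa=1+\min(\Bo,1/\mu)^{1/2}$ otherwise.

There are $T,K>0$, depending only on $N$, $M$ and $\fd_0$, and a time $T^*\le T/\kappa$, such that \eqref{lap}--\eqref{ber} has a solution $U\in C([0,T^*];H^N\times\dot H^{9/2})$ with initial value $U^0$ and
$$
\cE^N(U(t))\le K\qquad(0\le t\le T^*).
$$
It is unique among solutions with bounded energy. Moreover,
\begin{enumerate}
\item $T^*=T/\kappa$, unless $\fd(U(T^*))=\fd(U^0)-\fd_0/2$;
\item in all cases, $T^*\ge T/\max(\kappa,\Upsilon^{1/2})$.
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{Asmall}, $A\le2(\mu\Bo)^{-1/2}$. After halving $\fd_0$, we thus have $\kappa=1$ if $\mu\Bo\ge16\fh^2/\fd_0^2$, and also if $\eps^2\rho^-$ is small. Note that $\mu\Bo$ is the squared ratio of the depth to the capillary length. Moreover, $\kappa$ is bounded if $\mu$ is bounded from below or $\Bo$ from above. In each of these cases, and for bounded $\Upsilon$, the theorem gives exactly the conclusion of \cite{L}.
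\end{remark}

\begin{remark}
The terms $|\beta|=1$ in \eqref{SC} serve only to bound $\Theta$. The bound on $\|\bU^\pm\|_{N-1}$ does not involve $\Theta$, and it gives $\Theta\le C\Upsilon^{1/4}$. If the constants may depend on a bound for $\Upsilon$, these terms can therefore be omitted. This gives the alternative criterion of \cite[\S5.1.2]{L}.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Preliminary results}

The first lemma is where the precise form of the criterion is used.

\begin{lemma}\label{coer}
Assume $\fd(U)\ge\fd_0/4$. There are $c_1,C_1,\delta_0>0$, depending only on $\fd_0$ and on bounds for $H^\pm$, $1/\inf h^\pm$, $|\zeta|_{H^4}$ and $|\omega|_{H^2}$, such that
$$
c_1\big(Q^2+|u|_{H^1_\sigma}^2\big)\le\cF^0_\alpha+C_1\big(A|u|_2^2+|u|_{H^{-1/4}}^2\big).
$$
If $\fd(U)\ge\fd_0/4+A\fh$ and $\delta\le\delta_0$, the term $A|u|_2^2$ can be omitted.
\end{lemma}

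\begin{proof}
Let $\eta>0$ be small. In the first case, use \eqref{tr1} with $C/\lambda\le\eta$, and put $\ell=\lambda$. In the second, use \eqref{tr2} with $C\delta_0\le\eta$, and put $\ell=\fh$. By the Cauchy--Schwarz inequality, $\rho^++\rho^-=1$ and \eqref{comm}, the second term of $\cF^0_\alpha$ is at most $QJ$ in absolute value, where
$$
J^2=(1+\eta)^2A\big(\ell|u|_2^2+\delta\half{u}^2\big)+C_1|u|_{H^{-1/4}}^2 .
$$
We have $Q^2-2QJ\ge\eta Q^2-J^2/(1-\eta)$. With $\theta=(1+\eta)^2/(1-\eta)$, we also have
$$
\theta A\delta\half{u}^2\le\theta A\delta|u|_2|\nabla u|_2\le(1-\eta)\frac{|\nabla u|_2^2}{\varsigma\Bo}+\frac{\theta^2}{1-\eta}\Upsilon\varsigma|\omega|_\infty^4|u|_2^2 .
$$
Therefore
$$
2\cF^0_\alpha\ge\eta Q^2+\eta\frac{|\nabla u|_2^2}{\varsigma\Bo}+\Big(\inf\fa-\frac{\theta^2}{1-\eta}\Upsilon\varsigma|\omega|_\infty^4-\theta A\ell\Big)|u|_2^2-C_1|u|_{H^{-1/4}}^2 .
$$
Here $\Upsilon\varsigma|\omega|_\infty^4\le1$, and $A\fh\le1$ in the second case. It suffices to take $\eta$ a small multiple of $\fd_0$.
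\end{proof}

The second lemma gives both uniqueness and the convergence of approximate solutions.

\begin{lemma}\label{stab}
Fix the parameters. Let $\zeta_0,\zeta_1$ be two paths on $[0,1]$, or on a shorter interval, whose jets of order $N$ stay in a bounded set. With $u=\zeta_1-\zeta_0$ and $Y=|u|_{H^1}+|\dt u|_{\Hr^{-1/2}}$,
$$
Y(t)\lesssim Y(0)+\int_0^t|\cB(\zeta_1)-\cB(\zeta_0)|_{\dot H^{1/2}} .
$$
\end{lemma}

\begin{proof}
By mollification we may assume the paths smooth. Along $\zeta_\tau=\zeta_0+\tau u$, $0\le\tau\le1$, let $\Psi^\pm=\partial_\tau\Phi^\pm$. Then \eqref{K} holds with $\bg=0$ and $r=0$, and $\partial_\tau\cB(\zeta_\tau)$ is the right side of \eqref{B} with $\bk=0$ and $S=0$. By \eqref{K}, $Y$ is equivalent to $|u|_{H^1}+\|\nd\Psi^+\|$ and controls $\|\nd\Psi^-\|$. Lemma \ref{mult} with $b=0$ gives
$$
(\partial_\tau\cB(\zeta_\tau),\dt u)=\frac d{dt}G_\tau+O(Y^2),
$$
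where
$$
G_\tau=\tfrac12Q^2+\eps\sum_\pm\pm\rho^\pm(V^\pm u,\nabla\phi^\pm)+\tfrac12(\fa u,u)+\tfrac1{2\Bo}(\cK\nabla u,\nabla u)+C'|u|_2^2 .
$$
The last term is free, since its time derivative is $O(Y^2)$. The second is $O(Q|u|_{H^{1/2}})$, so $G_\tau$ is equivalent to $Y^2$ for large $C'$. Integrate in $\tau$ and apply Gronwall's lemma.
\end{proof}

\subsubsection{The regularized equation}

Let $c=2|b(0)|_\infty+4$ and $\Box=\dt^2-c^2\Delta$. We solve
\begin{equation}\label{reg}
\cB(\zeta)+\nu\Lambda^2\Box\zeta=f
\end{equation}
among paths, so that the kinematic conditions remain exact. The forcing $f$ serves to prescribe the initial jet. From now on, $o(1)$ refers to the limit $\iota\to0$ with all parameters fixed. The following lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{data}
There are smooth paths $\zeta^\iota_{\rm app}$ defined near $t=0$, numbers $\nu^\iota\to0^+$ and smooth forcings $f^\iota$ such that:
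\begin{enumerate}
\item the jet of order $N$ of $\zeta^\iota_{\rm app}$ at $t=0$ tends to that of $U^0$, and $\nu^\iota|\partial^\beta\zeta^\iota_{\rm app}(0)|_{H^1}^2\to0$ for $|\beta|\le N+1$;
\item $\zeta^\iota_{\rm app}$ satisfies \eqref{reg} up to $O(t^N)$;
\item $\partial^\beta f^\iota\to0$ in $L^2(0,1;\dot H^{-1})$ for $|\beta|\le N+1$, and in $L^\infty(0,1;\dot H^{-1})$ for $|\beta|\le N$.
\end{enumerate}
\end{lemma}

By Lemma \ref{ell} and \eqref{alg}, $\cB(\zeta)=\cN[\zeta]\dt^2\zeta+\cB_0(\zeta,\dt\zeta)$, where $\cB_0$ is a smooth map from $H^5\times\Hr^4$ to $\dot H^2$. The operator $\nu\Lambda^2+\cN[\zeta]$ is coercive on $\Hr^1$. Since $\cN$ gains a derivative, it is also an isomorphism from $\Hr^4$ onto $\dot H^2$. So \eqref{reg} is the semilinear wave equation
$$
\Box\zeta=(\nu\Lambda^2+\cN[\zeta])^{-1}\big(f-\cB_0(\zeta,\dt\zeta)-c^2\cN[\zeta]\Delta\zeta\big),
$$
whose right side is a smooth map from $H^5\times\Hr^4$ to $\Hr^4$, Lipschitz on bounded sets.

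Picard iteration gives a solution $\zeta^\iota$ with the same Cauchy data as $\zeta^\iota_{\rm app}$. It continues as long as $\cE^N$ and $1/\inf h^\pm$ stay bounded. The solution map is smooth and commutes with horizontal translations, which act smoothly on the data and on $f$. As in \cite{EM}, it follows that $\zeta^\iota$ is smooth in $X$, and then in $t$ by the equation. By point 2 of Lemma \ref{data}, $\zeta^\iota$ and $\zeta^\iota_{\rm app}$ have the same first $N+1$ time derivatives at $t=0$.

\subsubsection{Energy estimates}

We drop the index $\iota$ on the solution. For $|\alpha|=N$ put $e_\alpha=\nu(|\dt u|_{H^1}^2+|\nabla u|_{H^1}^2)$. Let $K\ge4(1+M)$ and $T\le1$ be chosen below. Let $[0,T^\iota]$ be the largest subinterval of $[0,T/\kappa]$ on which
\begin{equation}\label{boot}
\cE^N+\sum_{|\alpha|=N}e_\alpha\le K,\qquad\frac1{\inf h^\pm}\le K,\qquad\fd\ge\fd(U^0)-\frac{\fd_0}2 .
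\end{equation}
There $\Theta\le1$, so Section \ref{s3} applies with constants $C=C(K)$. We denote by $C_0$ constants that depend only on $N$, $M$ and $\fd_0$. At $t=0$, the bounds of Section \ref{s3} hold with such constants.

\medbreak\noindent
\emph{Control of the lower order quantities.} The following quantities are Lipschitz in time, with constant $C$:
\begin{gather*}
\inf h^\pm,\quad|\zeta|_{H^4},\quad|\bU^\pm_\Gamma|_{H^2},\quad|b|_\infty,\quad A\fh,\quad\sqrt\rho\,\|\bg\|,\quad\Bo^{-1/2}|\bk|_2,\\
|\partial^\beta\zeta|_{H^1_\sigma}\quad\text{and}\quad|\nabla\psi_{(\beta)}|_\flat\quad\text{for }|\beta|<N .
\end{gather*}
For $\bg$, use the bound on $Z_0\bg$. For the last one, note that $\dt\psi_{(\beta)}$ equals $\psi_{(\beta')}-\eps(\dt\uw)\partial^\beta\zeta$, where $\partial^{\beta'}=\dt\partial^\beta$. By interpolation, Lemma \ref{res} and the bound on $|\dt u|_{H^{-1}}$ show that
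$$
\sqrt\rho\,|r|_\sharp,\qquad\sqrt\rho\,|r'|_\sharp,\qquad|u|_{H^{-1/4}}
$$
vary by at most $Ct^{1/4}$. Choose $T$ small in terms of $K$. Then all these quantities remain below $C_0$, and $1/\inf h^\pm\le2M$. Moreover $|b|_\infty\le c/2-1$, and $A\fh$ varies by less than $\fd_0/4$. In particular, the constants of Lemma \ref{coer} do not depend on $K$, and
\begin{equation}\label{F1}
|\cF^1_\alpha|\le C_0(Q+|u|_{H^1_\sigma}).
\end{equation}

\medbreak\noindent
\emph{Control of the long waves.} If $\kappa=1$ and $\delta\le\delta_0$, the second case of Lemma \ref{coer} applies, and $A|u|_2^2$ need not be estimated. Otherwise, $A\le C_0$ and \eqref{Asmall} give
$$
A(1+\sqrt\Bo)\le C_0\big(1+\min(\sqrt\Bo,1/\delta)\big)\le C_0\kappa .
$$
Interpolation between $H^{-1}$ and $H^1$ gives $|u(t)-u(0)|_2^2\le Ct(1+\sqrt\Bo)$. Since $t\le T/\kappa$, we get $A|u|_2^2\le C_0+CT$. In both cases, for small $T$, Lemma \ref{coer} and \eqref{F1} yield
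\begin{equation}\label{lower}
Q^2+|u|_{H^1_\sigma}^2\le C_0(\cF_\alpha+C_0).
\end{equation}

\medbreak\noindent
\emph{Control of the regularizing terms.} Set
$$
\cF^\nu_\alpha=\nu\Big(\tfrac12|\dt u|_{H^1}^2+\tfrac{c^2}2|\nabla u|_{H^1}^2+(\dt u,\nabla\cdot(bu))_{H^1}\Big).
$$
By the choice of $c$, $\cF^\nu_\alpha\ge e_\alpha/8-C\nu|u|_{H^1}^2=e_\alpha/8-o(1)$. Also $\cF^\nu_\alpha(0)=o(1)$. We compute
$$
\nu(\Lambda^2\Box u,m)-\frac d{dt}\cF^\nu_\alpha=\nu c^2(\nabla u,\nabla\nabla\cdot(bu))_{H^1}-\nu(\dt u,\dt\nabla\cdot(bu))_{H^1}.
$$
After one integration by parts, the right side is $O(C)$, because $\partial^\beta b$ is bounded in $H^2$ for $|\beta|\le2$. For the forcing,
$$
\int_0^t(\partial^\alpha f,m)=\Big[(\partial^\alpha f,u)\Big]_0^t-\int_0^t(\dt\partial^\alpha f,u)-\int_0^t(\nabla\partial^\alpha f,bu)=o(1).
$$
This follows from point 3 of Lemma \ref{data}, since $u$ is bounded in $\Hr^1$ for fixed parameters.

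\medbreak\noindent
\emph{Conclusion.} Apply $\partial^\alpha$ to \eqref{reg} and multiply by $m$. Proposition \ref{ident} gives
$$
\cF_\alpha(t)+\cF^\nu_\alpha(t)\le C_0+CT+o(1).
$$
For small $T$ and $\iota$, \eqref{lower} then gives $Q^2+|u|_{H^1_\sigma}^2+e_\alpha\le C_0$. By \eqref{good} and \eqref{norms},
$$
|\nabla\psi_{(\alpha)}|_\flat\le C_0Q+\sum_\pm\rho^\pm|{r'}^\pm|_\sharp\le C_0 .
$$
Finally, $|\nabla\psi|_{H^{7/2}}\lesssim\sum_{|\beta|\le4}|\nabla\psi_{(\beta)}|_\flat+|\uw|_{H^2}|\zeta|_{H^5}\le C_0$. Altogether, $\cE^N+\sum e_\alpha\le C_0$, with a constant independent of $K$.

We fix $K$ larger than twice this constant, and then $T$. The first two inequalities in \eqref{boot} are then strict on $[0,T^\iota]$. Hence either $T^\iota=T/\kappa$, or the third inequality is an equality at $T^\iota$.

For $|\beta|\le1$, $\partial^\beta\omega$ is bounded in $H^2$ and its time derivative in $H^1$, by \eqref{factor}. It therefore varies by at most $Ct^{1/2}$ in $H^{3/2}\subset L^\infty$. Since $\Theta\le1$, and $\inf\fa$ and $\varsigma$ are Lipschitz in time,
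\begin{equation}\label{persist}
|\fd(t)-\fd(t')|\le C\big(|t-t'|+\Upsilon^{1/4}|t-t'|^{1/2}\big).
\end{equation}
If $T$ was chosen small enough, this gives $T^\iota\ge T/\max(\kappa,\Upsilon^{1/2})$.

\subsubsection{Construction of the solution}

Extract a sequence along which $T^\iota\to T^*$. The jets of order $N$ of $\zeta^\iota$ are bounded, so
$$
\cB(\zeta^\iota)=f^\iota-\nu^\iota\Lambda^2\Box\zeta^\iota\to0\qquad\text{in }L^1_t\dot H^{1/2}.
$$
By Lemma \ref{stab}, $(\zeta^\iota,\dt\zeta^\iota)$ converges in $H^1\times\Hr^{-1/2}$, uniformly on compact subsets of $[0,T^*)$. By interpolation in $t$ and $X$, so do the jets of order $N-1$. The limit therefore solves the equations with initial value $U^0$, and $\fd$ converges as well.

The equations express $\dt^NU$ through lower derivatives, so $\cE^N(U(t))\le K$ for every $t$ by weak lower semicontinuity. The solution is Lipschitz in time with values in $H^N\times\dot H^{N-1/2}$, and it extends to $t=T^*$. Points 1 and 2 follow from the corresponding properties of $T^\iota$ and from \eqref{persist}. Uniqueness is Lemma \ref{stab}. \qed

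\section{Application to the shallow water limit}\label{s5}

We show here that some correction such as $\kappa$ is necessary. The argument is the classical obstruction to solving a non-hyperbolic Cauchy problem \cite{Me}, applied to the two-layer shallow water system studied in \cite{GLS}.

\begin{proposition}\label{counter}
Let $d=1$, $\eps=H^\pm=1$, $\rho^->0$ and $\Bo=1/\delta$. Let $\zeta^0=0$, and let $v^0=\partial_x\psi^0$ be compactly supported and of class $C^L$, with $L$ large in terms of $N$. Assume that $v^0$ is not $C^\infty$ in any neighborhood of $0$, and that
$$
4\rho^+\rho^-v^0(0)^2>1 .
$$
As $\delta\to0$, $\cE^N(\pm U^0)$ stays bounded and the margin in the criterion of \cite{L} tends to $1$. Yet there are no $T,K>0$ such that, for all small $\delta$, both $U^0$ and $-U^0$ give solutions on $[0,T]$ with $\cE^N\le K$.
\end{proposition}

\begin{proof}
In the variables of Lemma \ref{ell}, $q_\Gamma=\int_0^1(h\,\partial_x\varphi-y\,\partial_xh\,\partial_y\varphi)\,dy$. By point 3 of that lemma and \eqref{alg}, each time derivative at $t=0$ is bounded uniformly in $\delta$, at the cost of a fixed number of derivatives of $v^0$. So $\cE^N(\pm U^0)$ and $\max_{|\beta|\le1}|\partial^\beta\omega|_\infty$ are bounded, and $\fa=1+O(\delta^2)$. Since $\Upsilon=O(\delta)$ and $\fe(0)=\sup_{x>0} x/((1+x)\tanh x)=1$, the margin tends to $1$.

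Suppose that $T$ and $K$ exist. The symmetry $(\zeta,\psi)(t)\mapsto(\zeta,-\psi)(-t)$ gives solutions on $[-T,T]$. Decreasing $T$, we may assume $h^\pm\ge1/2$. Put $v=\partial_x\psi$. By Lemma \ref{ell}, $\partial_y\varphi^\pm=O(\delta)$ in $L^2_yH^3$. Hence, in $H^2$,
$$
q^\pm_\Gamma=h^\pm\partial_x\psi^\pm+O(\delta),\qquad V^\pm=\partial_x\psi^\pm+O(\delta),\qquad w^\pm_\Gamma=O(\delta).
$$
In dimension one, \eqref{kin} forces $q^+_\Gamma+q^-_\Gamma=0$. Thus
$$
\partial_x\psi^\pm=\pm\frac{h^\mp v}{\rho^+h^-+\rho^-h^+}+O(\delta).
$$
The family $(\zeta,v)$ is bounded in $L^\infty_tH^{7/2}$, and its time derivative in $L^\infty_tL^2$. A subsequence therefore converges locally uniformly to a solution, with data $(0,v^0)$, of
$$
\dt\zeta+\partial_x\big(g(\zeta)v\big)=0,\qquad\dt v+\partial_x\big(\zeta+\tfrac12g'(\zeta)v^2\big)=0,\qquad g=\frac{h^+h^-}{\rho^+h^-+\rho^-h^+}.
$$
The limit lies in $L^\infty_tH^{7/2}$, so the system shows that it is $C^{1,1}$ in $(t,x)$.

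The characteristic speeds are $g'v\pm\big(g(1+g''v^2/2)\big)^{1/2}$. Since $g(0)=1$ and $g''(0)=-8\rho^+\rho^-$, they are not real at $(t,x)=(0,0)$. By the interior Schauder estimates \cite{DN}, a $C^{1,1}$ solution of a first order quasilinear system with smooth coefficients is $C^\infty$ near any point where the system is elliptic. So $v^0$ is $C^\infty$ near $0$, a contradiction.
\end{proof}

\begin{remark}
In this example $A\fh\to4\rho^+\rho^-|v^0|_\infty^2$, which can be any number larger than $1$. The coefficient of $A\fh$ in Theorem \ref{main} is thus optimal. In \cite[\S5.5.4]{L}, the long waves enter through the term called $A_3$, and the estimate given for it omits the factor $1/\mu$ that appears in its definition.
\end{remark}

\appendix

\section{Proof of Lemma \ref{ell}}\label{appA}

In the variables $(X,y)$, the Dirichlet form of a layer is $\int P\nd\varphi\cdot\nd\chi$, where the positive definite matrix $P$ is a smooth function of $(y,h,\delta\partial_1h,\dots,\delta\partial_dh)$.

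If $\dt\zeta$ is given, this form must equal $\pm(\dt\zeta,\chi_{|y=1})$. If $\psi$ is given, the sum of the two forms must vanish whenever $\chi^+=\chi^-$ at $y=1$, and $\rho^+\psi^+-\rho^-\psi^-=\psi$. In the latter case we subtract an extension of $\psi/\rho^+$ from $\varphi^+$, so that $\rho^+\varphi^+$ and $\rho^-\varphi^-$ have the same trace. In both cases the Lax--Milgram theorem applies, even with an additional source $\int\mathbf F\cdot\nd\chi$, $\mathbf F\in L^2$. If $\rho^-=0$, one solves a Dirichlet problem below and then a Neumann problem above.

Differentiating in $X$ or $t$ produces only sources of this kind. They are products of derivatives of $P$ with lower derivatives of $\nd\varphi$, and they are bounded inductively by the rule
\begin{equation}\label{prod}
H^{s_1}\cdot H^{s_2}\subset H^{s_3}\qquad\text{if }0\le s_3\le\min(s_1,s_2)\text{ and }s_1+s_2-s_3>d/2 .
\end{equation}
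The same rule shows that $\zeta\mapsto P$ is smooth with values in the multipliers of $L^2_yH^j$, and that $\dt^kP\in L^\infty_yH^{n-k}$, $k\ge1$, depends continuously on the jet. This gives the smooth and continuous dependence.

The regularity of $\psi^\pm$ follows from the trace theorem, and that of $\dt\zeta$ from the first weak formulation. Coercivity follows from $(\cN\dt\zeta,\dt\zeta)=\sum_\pm\rho^\pm\|\bU^\pm\|^2$. Finally, $\delta$ enters the constants only through traces and extensions, which Lemma \ref{trace} bounds uniformly. \qed

\section{Proof of Lemma \ref{data}}\label{appB}

A subscript $k$ denotes the $k$-th time derivative at $t=0$. By Lemma \ref{ell}, \eqref{alg} and \eqref{prod}, for $k\le N-1$ the quantity $(\cB-\cT)_k\in\dot H^{N-k-1/2}$ is a continuous function of the jet. For the jet of $U^0$ we have $\cB_k=0$, so $\cT_k\in\dot H^{N-k-1/2}$. Also $\cT_k\in L^2$, and thus $\cT_k\in H^{N-k-1/2}$.

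Now $\cT=-\Bo^{-1}\cK:\nabla^2\zeta$, and $(\cK-\mathrm{Id})_k\in H^{N-k}$. Elliptic regularity for $\cK_0:\nabla^2$, together with \eqref{prod} and induction on $k$, gives
$$
\zeta_k\in H^{N-k+3/2}\qquad(k\le N-1).
$$

Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$, and set
$$
\zeta^\iota_{\rm app}=\sum_{k\le N+1}\frac{t^k}{k!}\,\chi(\iota|D|)\zeta_k .
$$
Its jet converges to that of $U^0$. Its first $N$ coefficients converge in the better spaces just found, so $\cT(\zeta^\iota_{\rm app})_k\to\cT_k$ in $H^{N-k-1/2}$ for $k\le N-1$. If $\nu^\iota$ tends to $0$ fast enough, point 1 holds and
$$
f^\iota_k:=\big(\cB(\zeta^\iota_{\rm app})+\nu^\iota\Lambda^2\Box\zeta^\iota_{\rm app}\big)_k\to0\quad\text{in }\dot H^{N-k-1/2}\qquad(k\le N-1).
$$
Define $f^\iota=\sum_{k\le N-1}\frac{t^k}{k!}\chi(t\Lambda)f^\iota_k$. Point 2 is then clear. Point 3 follows from Plancherel's theorem, because $\dt^j\big(t^k\chi(t\langle\xi\rangle)\big)$ is $O(\langle\xi\rangle^{j-k})$ in $L^\infty_t$ and $O(\langle\xi\rangle^{j-k-1/2})$ in $L^2_t$. \qed

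\begin{thebibliography}{99}
\bibitem{Al} \textsc{S. Alinhac}, \emph{Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Comm. Partial Differential Equations \textbf{14} (1989), 173--230.
\bibitem{AL} \textsc{B. Alvarez-Samaniego, D. Lannes}, \emph{Large time existence for 3D water-waves and asymptotics}, Invent. Math. \textbf{171} (2008), 485--541.
\bibitem{Am} \textsc{D. Ambrose}, \emph{Well-posedness of vortex sheets with surface tension}, SIAM J. Math. Anal. \textbf{35} (2003), 211--244.
\bibitem{AM} \textsc{D. Ambrose, N. Masmoudi}, \emph{Well-posedness of 3D vortex sheets with surface tension}, Commun. Math. Sci. \textbf{5} (2007), 391--430.
\bibitem{CCS} \textsc{C.-H. A. Cheng, D. Coutand, S. Shkoller}, \emph{On the motion of vortex sheets with surface tension in three-dimensional Euler equations with vorticity}, Comm. Pure Appl. Math. \textbf{61} (2008), 1715--1752.
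\bibitem{CL} \textsc{D. Christodoulou, H. Lindblad}, \emph{On the motion of the free surface of a liquid}, Comm. Pure Appl. Math. \textbf{53} (2000), 1536--1602.
\bibitem{DN} \textsc{A. Douglis, L. Nirenberg}, \emph{Interior estimates for elliptic systems of partial differential equations}, Comm. Pure Appl. Math. \textbf{8} (1955), 503--538.
\bibitem{Eb} \textsc{D. Ebin}, \emph{Ill-posedness of the Rayleigh--Taylor and Helmholtz problems for incompressible fluids}, Comm. Partial Differential Equations \textbf{13} (1988), 1265--1295.
\bibitem{EM} \textsc{D. Ebin, J. Marsden}, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. \textbf{92} (1970), 102--163.
\bibitem{GLS} \textsc{P. Guyenne, D. Lannes, J.-C. Saut}, \emph{Well-posedness of the Cauchy problem for models of large amplitude internal waves}, Nonlinearity \textbf{23} (2010), 237--275.
\bibitem{Ig} \textsc{T. Iguchi}, \emph{A shallow water approximation for water waves}, J. Math. Kyoto Univ. \textbf{49} (2009), 13--55.
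\bibitem{KL} \textsc{V. Kamotski, G. Lebeau}, \emph{On 2D Rayleigh--Taylor instabilities}, Asymptot. Anal. \textbf{42} (2005), 1--27.
\bibitem{L} \textsc{D. Lannes}, \emph{A stability criterion for two-fluid interfaces and applications}, arXiv:1005.4565; Arch. Ration. Mech. Anal. \textbf{208} (2013), 481--567.
\bibitem{LM} \textsc{D. Lannes, M. Ming}, \emph{The Kelvin--Helmholtz instabilities in two-fluids shallow water models}, Fields Inst. Commun. \textbf{75}, Springer, 2015.
\bibitem{Me} \textsc{G. M\'etivier}, \emph{Remarks on the well-posedness of the nonlinear Cauchy problem}, Contemp. Math. \textbf{368} (2005), 337--356.
\bibitem{Pu} \textsc{F. Pusateri}, \emph{On the limit as the surface tension and density ratio tend to zero for the two-phase Euler equations}, arXiv:0912.3296.
\bibitem{RT} \textsc{F. Rousset, N. Tzvetkov}, \emph{Transverse instability of the line solitary water-waves}, Invent. Math. \textbf{184} (2011), 257--388.
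\bibitem{SZ} \textsc{J. Shatah, C. Zeng}, \emph{Local well-posedness for fluid interface problems}, Arch. Ration. Mech. Anal. \textbf{199} (2011), 653--705.
\bibitem{SZ26} \textsc{J. Shatah, C. Zeng}, \emph{Invariant manifolds for capillary waves and a class of quasilinear PDEs}, arXiv:2602.17844.
\bibitem{SWZ} \textsc{Y. Sun, W. Wang, Z. Zhang}, \emph{Nonlinear stability of the current-vortex sheet to the incompressible MHD equations}, Comm. Pure Appl. Math. \textbf{71} (2018), 356--403.
\bibitem{Wu} \textsc{S. Wu}, \emph{Well-posedness in Sobolev spaces of the full water wave problem in 3-D}, J. Amer. Math. Soc. \textbf{12} (1999), 445--495.
\end{thebibliography}

\end{document}
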